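# The Large-Sample Limit of Variational Bayes for Latent Dirichlet Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where variational Bayes for latent Dirichlet allocation converges as the number of documents and their length both grow. For the mean-field and the collapsed approximations, the variational posterior concentrates on the maximisers of an explicit functional. With a correctly specified Dirichlet parameter $\alpha>1/2$, both methods are inconsistent for almost every topic matrix, although the exact posterior is consistent. For $\alpha<1/2$ they recover well separated topics and fail when two topics are close. The collapsed method is consistent for every full-rank topic matrix if and only if it is run with $\alpha=1/2$, whichever Dirichlet parameter generated the data.

## 1 Introduction

Topic models are used to organise text collections, and closely related models describe mixed ancestry in genetics (Pritchard et al., 2000). The best known is latent Dirichlet allocation (LDA; Blei et al., 2003). It describes $D$ documents, each with $N$ words from $\{1,\dots,V\}$, through a $K\times V$ matrix $\beta$ whose rows $\beta_1,\dots,\beta_K$, the topics, are probability vectors. Independently over documents $d$, and conditionally independently over positions $i$,
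$$\theta_d\sim \mathrm{Dir}_K(\alpha),\qquad z_{di}\mid\theta_d\sim\theta_d,\qquad w_{di}\mid z_{di},\beta\sim\beta_{z_{di}}, \tag{1}$$
where $\mathrm{Dir}_K(\alpha)$ is the symmetric Dirichlet law.

Exact inference in this model is well understood. Three words per document identify linearly independent topics (Anandkumar et al., 2015), and posterior contraction rates are available (Nguyen, 2015). However, the model is commonly fitted by variational Bayes (VB), using the mean-field approximation of Blei et al. (2003) or the collapsed approximation of Teh et al. (2007). To our knowledge, it has remained open whether these methods recover the topics from many long documents.

Several results are encouraging. Pati et al. (2018) bound the variational risk for the word distributions of the documents. Zhong et al. (2025) characterise when the mean-field error per word is negligible. Awasthi and Risteski (2015) prove recovery for a simplified variational algorithm under structural assumptions on the topics. The general theory of Wang and Blei (2019) reduces consistency of VB to that of a profiled objective, a view also taken by Westling and McCormick (2019).

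Other results point the opposite way. Minka and Lafferty (2002) observed biased topic estimates numerically. Ghorbani et al. (2019) proved an instability at low signal-to-noise ratio in a Gaussian analogue of LDA. Asuncion et al. (2009) noted that the mean-field updates effectively subtract $1/2$ from the counts. Nakajima et al. (2014) computed the leading logarithmic term of the variational free energy and derived thresholds for the sparsity of the solution. None of these works identifies the limit of the estimated topics. That limit is decided by a term of constant order per document, which the existing bounds do not resolve.

In this paper we compute this term and obtain the limit for both approximations. Our starting point is the argument that Komodromos et al. (2023) use for group sparse regression, which builds on Ray and Szabó (2022) and is related to Zhang and Gao (2020). One shows that the posterior gives a bad set exponentially small mass, and then exhibits a member of the variational family whose divergence from the posterior is small compared with the exponent. In their proof, the cost of factorising is a logarithmic ratio of determinants. In LDA a cost of this kind is paid once per document, so it has the same order $D$ as the exponent. We therefore absorb it into the reference measure and apply their argument to that measure. Like them, we also consider a family that keeps the dependence within blocks, and for this family the argument gives consistency directly.

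**Notation.** Probability vectors are row vectors. We write $\mathcal B$ for the $K\times V$ row-stochastic matrices, $\mathrm{KL}$ for the Kullback–Leibler divergence and $\psi$ for the digamma function. The distance $d(\beta,\beta')$ is the largest entrywise difference, minimised over permutations of the rows. For $\beta$ of rank $K$ let $\beta^+=\beta^\top(\beta\beta^\top)^{-1}$. Constants $c,C>0$ may change from line to line and do not depend on $N$ or $D$. Throughout, $a=\alpha-1/2$.

## 2 Prior and variational families

Under the prior $\Pi$, the topics are independent $\mathrm{Dir}_V(\eta)$ vectors, with $\eta>0$ fixed. Let $W$ denote all the observed words and $\Pi(\cdot\mid W)$ the posterior of $(\beta,\theta,z)$. We consider laws $Q=Q_\beta\otimes\bigotimes_dQ_d$, where $Q_\beta$ is a product over topics and $Q_d$ is a law for $(\theta_d,z_d)$. Three families arise.

- **Mean-field, $\mathcal Q_0$.** The variables $\theta_d,z_{d1},\dots,z_{dN}$ are independent.
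- **Collapsed, $\mathcal Q_1$.** The $z_{di}$ are independent, and the law of $\theta_d$ given $z_d$ is unrestricted.
- **Blocked, $\mathcal Q_2$.** The law $Q_d$ is unrestricted, as in Mimno et al. (2012).

By conjugacy the optimal factors in $\mathcal Q_0$ are Dirichlet and categorical, so this is the approximation of Blei et al. (2003). The method of Teh et al. (2007) also integrates out $\beta$, and Remark 1 shows that it is covered by $\mathcal Q_1$.

A *variational posterior* $\tilde\Pi$ for $\mathcal Q_\tau$ is the $\beta$-marginal of any $\tilde Q\in\mathcal Q_\tau$ that minimises $\mathrm{KL}(Q\|\Pi(\cdot\mid W))$ up to a deterministic tolerance of order $o(D)$.

## 3 Computing the evidence lower bound

Minimising this divergence is equivalent to maximising the evidence lower bound (ELBO),
$$\mathcal L(Q)=\sum_dE_{Q_\beta}\mathcal L_d(Q_d,\beta)-\mathrm{KL}(Q_\beta\|\Pi),\qquad \mathcal L_d(Q_d,\beta)=E_{Q_d}\sum_i\log\beta_{z_{di}w_{di}}-\mathrm{KL}(Q_d\|\Pi_{\rm loc}),$$
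where $\Pi_{\rm loc}$ is the law of $(\theta_d,z_d)$ in (1). For $\tau\in\{0,1\}$, let $\ell_d(\beta)$ be the supremum of $\mathcal L_d(Q_d,\beta)$ over the local factors allowed in $\mathcal Q_\tau$. The *variational EM estimator* maximises $\sum_d\ell_d(\beta)$.

Fix a document with word frequencies $\hat p$, and let $\phi_i$ be the variational law of $z_i$. Define
$$\nu_{kv}=\frac1N\sum_{i:w_i=v}\phi_{ik},\qquad t_k=\sum_v\nu_{kv},\qquad \bar\phi_{vk}=\frac{\nu_{kv}}{\hat p_v}.$$
Thus $\nu$ is a joint law with marginals $t$ and $\hat p$. Write $t\otimes\beta$ for the joint law $(t_k\beta_{kv})$. With $n_k=\#\{i:z_i=k\}$, put
$$H(\phi)=\sum_i\mathrm{KL}(\phi_i\|\bar\phi_{w_i}),\qquad \Delta(\phi)=\sum_k\big[E_\phi\log\Gamma(\alpha+n_k)-\log\Gamma(\alpha+Nt_k)\big].$$
Finally, let
$$g_N(x)=a\log(x+1/N)+r(Nx),\qquad r(y)=\log\Gamma(\alpha+y)-y\log y+y-a\log(1+y)-\tfrac12\log2\pi .$$
By Stirling's formula, $r$ is bounded on $[0,\infty)$ and tends to zero at infinity.

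**Lemma 3.1.** *We have $\ell_d(\beta)=c_d+m_N(\beta,\hat p_d)$, where $c_d$ does not depend on $\beta$ and*
$$m_N(\beta,\hat p)=\max_\phi\Big\{-N\,\mathrm{KL}(\nu\|t\otimes\beta)-H(\phi)+\sum_kg_N(t_k)+\tau\Delta(\phi)\Big\}. \tag{2}$$

*Proof.* For fixed $\phi$, the best law of $\theta$ is Dirichlet, with parameters $\alpha+Nt_k$ if $\tau=0$ and, given $z$, with parameters $\alpha+n_k$ if $\tau=1$. Up to a constant, the resulting value is
$$\sum_{i,k}\phi_{ik}\log\frac{\beta_{kw_i}}{\phi_{ik}}+\sum_k\log\Gamma(\alpha+Nt_k)+\tau\Delta(\phi).$$
The first sum equals
$$-N\,\mathrm{KL}(\nu\|t\otimes\beta)-H(\phi)-N\sum_kt_k\log t_k+N\sum_v\hat p_v\log\hat p_v.$$
Since $\sum_kt_k=1$, the expression $\sum_k[\log\Gamma(\alpha+Nt_k)-Nt_k\log t_k]$ differs from $\sum_kg_N(t_k)$ by a constant. ∎

The next lemma controls $\Delta$. The second-order term in it is also used, as a numerical approximation, by Teh et al. (2007).

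**Lemma 3.2.** *Let $b>0$, and let $Y$ be a sum of independent Bernoulli variables with $EY=\lambda$. Then $G=E\log\Gamma(b+Y)-\log\Gamma(b+\lambda)$ satisfies $0\le G\le C_b$. Moreover, $G-\mathrm{Var}(Y)/(2\lambda)\to0$ as $\lambda\to\infty$.*

*Proof.* Assume $\lambda>0$. By Taylor's formula, $G=E[I\cdot(Y-\lambda)^2/\lambda]$, where
$$I=\lambda\int_0^1(1-u)\,\psi'\big(b+\lambda+u(Y-\lambda)\big)\,du .$$
We have $0<\psi'(b+x)\le C_b/(1+x)$ and $\lambda+u(Y-\lambda)\ge(1-u)\lambda$. Hence $0\le I\le C_b$, and the first claim follows from $\mathrm{Var}(Y)\le\lambda$. As $\lambda\to\infty$, we have $Y/\lambda\to1$ and thus $I\to1/2$ in probability. Since $E(Y-\lambda)^4\le3\lambda^2+\lambda$, the second claim follows by Cauchy–Schwarz. ∎

## 4 Theoretical results

### 4.1 Notation and assumptions

Let $P_0$ be the law of data generated by (1) with topics $\beta^0$ and Dirichlet parameter $\alpha_0>0$, and let $E_0$ be its expectation. The working value $\alpha$ may differ from $\alpha_0$. In the formulas below, $E$ denotes expectation over $\theta\sim\mathrm{Dir}_K(\alpha_0)$.

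**Assumption (A).** The integers $V\ge K\ge2$ are fixed, and $\beta^0$ has rank $K$ and no zero column. Moreover, $N\to\infty$ and $\log N=o(\sqrt D)$.

**Definition 4.1.** The set of *enclosing* topic matrices is
$$\mathcal F=\{\beta\in\mathcal B:\ \beta^0=M\beta\text{ for some row-stochastic }K\times K\text{ matrix }M\}.$$

These are the matrices whose rows span a simplex containing the true topics. The set $\mathcal F$ is compact. On it, $\beta$ has rank $K$, and $M=\beta^0\beta^+$ is unique, invertible and continuous in $\beta$.

**Definition 4.2.** For $\beta\in\mathcal F$ let
$$\Phi(M)=\sum_kE\log\frac{(\theta M)_k}{\theta_k},\qquad X(\beta)=E\sum_{k,v}\frac{(\theta M)_k\,\beta_{kv}^2}{(\theta\beta^0)_v},$$
$$J_\tau(\beta)=\Big(\alpha-\frac12\Big)\Phi(M)-\frac\tau2X(\beta).$$
Set $J_\tau=-\infty$ outside $\mathcal F$, and let $\mathcal M_\tau$ be the set of maximisers of $J_\tau$.

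The column sums of $M$ are bounded below on $\mathcal F$, and the integrand of $X$ lies in $[0,K]$. By dominated convergence $J_\tau$ is continuous on $\mathcal F$, so $\mathcal M_\tau$ is nonempty and compact. It is also invariant under relabelling of the topics.

**Definition 4.3.** The matrix $\beta^0$ has *$\delta$-anchors* if every topic $k$ has a word $v$ with $\beta^0_{kv}\ge(1-\delta)\sum_j\beta^0_{jv}$.

The case $\delta=0$ is the anchor word condition of Arora et al. (2012). We call a method *consistent* if $E_0\tilde\Pi(d(\beta,\beta^0)\ge\varepsilon)\to0$ for every $\varepsilon>0$. We call it *inconsistent* if $E_0\tilde\Pi(d(\beta,\beta^0)\le\varepsilon)\to0$ for some $\varepsilon>0$, which is stronger than a failure of consistency.

### 4.2 Asymptotic results

Our main result identifies the limit.

**Theorem 4.4 (Limit).** *Suppose that Assumption (A) holds and $\tau\in\{0,1\}$. Then every variational posterior for $\mathcal Q_\tau$ satisfies*
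$$E_0\tilde\Pi\big(\beta:\ d(\beta,\mathcal M_\tau)\ge\varepsilon\big)\to0\qquad\text{for all }\varepsilon>0 .$$
*The distance to $\mathcal M_\tau$ from the mean of $\tilde\Pi$, and from the variational EM estimator, also tends to zero in probability.*

In particular, the mean-field limit set depends on the working value $\alpha$ only through the sign of $\alpha-1/2$. The next result locates the truth relative to $\mathcal M_\tau$. Let $\kappa=\psi(2\alpha_0)-\psi(\alpha_0)$, which tends to infinity as $\alpha_0\to0$.

**Theorem 4.5 (Threshold).** *Suppose that Assumption (A) holds, and consider the mean-field and collapsed methods.*

1. *Let $\alpha=\alpha_0>1/2$. Both methods are inconsistent if the support of one true topic contains that of another, and hence for Lebesgue-almost every $\beta^0$. For the mean-field method this holds for $\alpha>1/2$ and any $\alpha_0$.*
2. *Let $\alpha<1/2$ and $\alpha_0\le1/2$. Both methods are consistent if $\beta^0$ has $1/(2K)$-anchors, or if $\kappa>\log2-K\log\det(\beta^0\beta^{0\top})$.*
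3. *Let $\alpha\ne1/2$. There is $\varepsilon=\varepsilon(\alpha,\alpha_0)>0$ such that both methods are inconsistent whenever two distinct true topics satisfy $|\beta^0_{jv}-\beta^0_{kv}|\le\varepsilon\beta^0_{jv}$ for all $v$.*
4. *With $\alpha=1/2$, the collapsed method is consistent for every $\beta^0$ and every $\alpha_0$.*
5. *If $\beta^0$ has $0$-anchors, both methods are consistent for all $\alpha$ and $\alpha_0$.*

For strictly positive topics with $1/(2K)$-anchors and $\alpha=\alpha_0$, parts 1 and 2 give a sharp transition at $1/2$. Parts 3 and 4 show that $1/2$ is the only working value at which the collapsed method is always consistent. The next result shows that the failures are caused by the factorisation within documents.

**Theorem 4.6 (Blocked family).** *Let $\alpha=\alpha_0$, let $\beta^0$ have rank $K$, and let $D\to\infty$ with any $N\ge3$. For every $\rho_D\to\infty$, a variational posterior for $\mathcal Q_2$ with tolerance at most $\log(ND)$ satisfies*
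$$E_0\tilde\Pi\Big(\beta:\ d(\beta,\beta^0)\ge\rho_D\sqrt{\log(ND)/D}\Big)\to0 .$$
*The same holds for the exact posterior.*

**Remark 1 (Integrating out the topics).** Let $n_{kv}$ count the occurrences of word $v$ assigned to topic $k$, and let $n_{k\cdot}=\sum_vn_{kv}$. Optimising $Q_\beta$ in $\mathcal Q_1$ produces the terms $\log\Gamma(\eta+En_{kv})$ and $\log\Gamma(V\eta+En_{k\cdot})$. The objective of Teh et al. (2007) has $E\log\Gamma(\eta+n_{kv})$ and $E\log\Gamma(V\eta+n_{k\cdot})$ in their place. By Lemma 3.2 the two objectives differ by a bounded amount. Their maximiser, completed by the optimal $Q_\beta$, is therefore a variational posterior for $\mathcal Q_1$. Its mean is their topic estimate.

**Remark 2 (Interpretation).** An infinitely long document reveals $\theta\beta^0$. Under $\beta\in\mathcal F$, its log-density is $(\alpha-1)\sum_k\log(\theta M)_k+\log|\det M|$ up to a constant. The Jacobian term penalises large simplices. Theorem 4.4 shows that the mean-field approximation removes this term entirely and replaces $\alpha-1$ by $\alpha-1/2$. Collapsing supplies the different penalty $X/2$.

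**Remark 3 (Fixed length).** In parts 1 and 3, consistency as $D\to\infty$ also fails for every sufficiently large fixed $N$. Otherwise, a diagonal sequence $(N,D)$ would contradict the theorem.

## 5 An example with two words

The bias can be large. Let $K=V=2$ and let the true topics be $(1-b,b)$ and $(b,1-b)$, with $0<b<1/2$. We show that for $\alpha>1/2$ the mean-field limit consists of the topics $(1,0)$ and $(0,1)$, whatever the value of $b$.

Put $S=\theta_1-1/2$ and $f(y)=\log\{y(1-y)\}$. Then $(\theta M)_1=x+\sigma S$, where $x=(M_{11}+M_{21})/2$ and $\sigma=\det M$. Up to a constant, $\Phi(M)=Ef(x+\sigma S)$. This is concave in $x$ and symmetric about $x=1/2$, so
$$Ef(x+\sigma S)\le E\log(1/4-\sigma^2S^2).$$
The right side is strictly decreasing in $|\sigma|=(1-2b)/|\det\beta|$. Now $|\sigma|$ is smallest exactly when $\beta$ is a permutation matrix, and then $x=1/2$. This proves the claim.

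For $b=1/4$ and $\alpha=\alpha_0$, part 2 of Theorem 4.5 applies below the threshold. The limit of the first topic thus jumps from $(3/4,1/4)$ to $(1,0)$ as $\alpha$ crosses $1/2$.

## 6 Discussion

We have found the limit of the two standard variational approximations for LDA. Long documents make their error per word vanish, but a bias in the topics can remain. Two remedies follow: keep the dependence within documents, or use the collapsed method with $\alpha=1/2$.

Some cases are not settled. For the mean-field method at exactly $\alpha=1/2$, the functional is constant on $\mathcal F$, so Theorem 4.4 shows only that the limit encloses the truth. We keep $K$, $V$ and a symmetric $\alpha$ fixed, and we give no rates for $\mathcal Q_0$ or $\mathcal Q_1$. Finally, the results concern near-global maximisers of the ELBO. They do not describe the local optima that an algorithm may reach, or further approximations to the collapsed updates.

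## Appendix A Proofs of asymptotic results

### A.1 Overview of the proof

We use a standard form of the change-of-measure inequality behind Theorem 5 of Ray and Szabó (2022). It follows by applying the data processing inequality to the indicator of $F$.

**Lemma A.1.** *For probability measures $Q,P$ and a measurable set $F$,*
$$Q(F)\log\{1/P(F)\}\le\mathrm{KL}(Q\|P)+\log2 .$$

For $\mathcal Q_0$ and $\mathcal Q_1$, we take $P$ to be
$$\Pi^*(d\beta)=Z^{-1}\exp\Big\{\sum_d\ell_d(\beta)\Big\}\,\Pi(d\beta),$$
where $Z$ is the normalising constant. Write $S^*=\sup_{\beta\in\mathcal B}\sum_d\ell_d(\beta)$. Section A.2 shows that $\Pi^*$ has exponentially small mass away from $\mathcal M_\tau$, given the lower bound on $Z$ from Section A.3. Section A.3 also shows that $\mathrm{KL}(\tilde\Pi\|\Pi^*)=o(D)$. The theorems are proved in Section A.4.

### A.2 Asymptotic theory for the profiled ELBO

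**Proposition A.2.** *Suppose that Assumption (A) holds and $\tau\in\{0,1\}$. For every closed $F\subset\mathcal B$ disjoint from $\mathcal M_\tau$, there is $\delta>0$ such that*
$$P_0\Big(\sup_{\beta\in F}\sum_d\ell_d(\beta)\le S^*-\delta D\Big)\to1 .$$

*Proof.* Index the sequence $(N,D)$ by $n$.

*Step 1: reduction to a deterministic statement.* For $\theta$ in the open simplex, $p=\theta\beta^0$ has positive entries. Put $\|y\|_\theta^2=\sum_vy_v^2/p_v$, and let $R_\theta(y)$ be the squared $\|\cdot\|_\theta$-distance from $y$ to the row space of $\beta^0$. This is a nonnegative quadratic form in $y$.

With $\theta_d$ the true proportions, let $\xi_d=\sqrt N(\hat p_d-\theta_d\beta^0)$, and let $\mu_n$ be the empirical law of the pairs $(\theta_d,\xi_d)$. Let $\mu$ be the law under which $\theta\sim\mathrm{Dir}_K(\alpha_0)$ and $\xi\mid\theta\sim N(0,\mathrm{diag}(p)-p^\top p)$. Set $U(\theta,\xi)=\|\xi\|_\theta^2+\sum_k|\log\theta_k|$. The following hold in probability:

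- (R1) $\mu_n\to\mu$ weakly.
- (R2) $\int U\,d\mu_n\to\int U\,d\mu$.
- (R3) $\log N\cdot\sup_{b\in\mathbb R^V,\,u\ge0}\big|D^{-1}\#\{d:|\hat p_db|\le u\}-P_0(|\hat p_1b|\le u)\big|\to0$.

Property (R1) follows from the multinomial central limit theorem and Chebyshev's inequality. For (R2), note that $E_0U(\theta_1,\xi_1)=\int U\,d\mu$ for every $N$, because $\|\xi_1\|_{\theta_1}^2$ has conditional mean $V-1$. With weak convergence this gives uniform integrability, so the law of large numbers applies. For (R3), slabs form a Vapnik–Chervonenkis class, so the supremum is $O_P(D^{-1/2})$.

By passing to almost surely convergent subsequences, it suffices to treat a deterministic sequence of data sets satisfying (R1)–(R3). Skorokhod's theorem gives auxiliary random variables $(\vartheta_n,\zeta_n)\sim\mu_n$ that converge almost surely to $(\vartheta,\zeta)\sim\mu$. Write $\mathbb E$ for their expectation, and put $\hat p=\vartheta_n\beta^0+\zeta_n/\sqrt N$. Then
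$$\mathbb E\,m_N(\beta,\hat p)=D^{-1}\sum_dm_N(\beta,\hat p_d).$$
By (R2), the variables $U(\vartheta_n,\zeta_n)$ are uniformly integrable.

With $C_0=aK\,E\log\theta_1+\tau K/2-\frac12\mathbb ER_\vartheta(\zeta)$, we prove that
$$\liminf\mathbb E\,m_N(\beta,\hat p)\ge J_\tau(\beta)+C_0\quad\text{for }\beta\in\mathcal F, \tag{3}$$
$$\limsup\mathbb E\,m_N(\beta^n,\hat p)\le J_\tau(\beta)+C_0\quad\text{whenever }\beta^n\to\beta\in\mathcal B. \tag{4}$$
Since $F$ is compact and $\sup_FJ_\tau<\max J_\tau$, these bounds and Lemma 3.1 give the proposition.

*Step 2: the limit of the last two terms in (2).* Let $\beta\in\mathcal F$. The vector $\vartheta M$ has positive entries. Suppose that a sequence of assignments $\phi$ satisfies $\nu\to(\vartheta M)\otimes\beta$ and $H(\phi)=O(1)$. Then $g_N(t_k)\to a\log(\vartheta M)_k$. By Pinsker's inequality,
$$\frac1N\sum_i\phi_{ik}^2=\sum_v\frac{\nu_{kv}^2}{\hat p_v}+O\Big(\frac{H(\phi)}N\Big).$$
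Since $\mathrm{Var}_\phi(n_k)=Nt_k-\sum_i\phi_{ik}^2$, Lemma 3.2 gives
$$\sum_kg_N(t_k)+\tau\Delta(\phi)\to\gamma:=a\sum_k\log(\vartheta M)_k+\frac\tau2\Big(K-\sum_{k,v}\frac{(\vartheta M)_k\beta_{kv}^2}{(\vartheta\beta^0)_v}\Big). \tag{5}$$
Note that $\mathbb E[\gamma-\frac12R_\vartheta(\zeta)]=J_\tau(\beta)+C_0$.

We also use the following Taylor expansion. If $q_n$ are probability vectors and $\sqrt N(\hat p-q_n)\to y$, then
$$N\,\mathrm{KL}(\hat p\|q_n)\to\tfrac12\|y\|_\vartheta^2. \tag{6}$$

*Step 3: proof of (3).* For a probability vector $t^0$ with positive entries, take $\phi_{ik}=t^0_k\beta_{kw_i}/(t^0\beta)_{w_i}$. Then $H(\phi)=0$, and the chain rule gives
$$\mathrm{KL}(t\|t^0)+\mathrm{KL}(\nu\|t\otimes\beta)=\mathrm{KL}(\nu\|t^0\otimes\beta)=\mathrm{KL}(\hat p\|t^0\beta). \tag{7}$$

The matrices $\beta$ and $\beta^0$ have the same row space. Let $s\beta$ be the $\|\cdot\|_\vartheta$-orthogonal projection of $\zeta$ onto it. Orthogonality to $\vartheta\beta^0$ shows that $\zeta-s\beta$ has zero sum, so $s$ has zero sum. For large $n$ we may therefore take $t^0=\vartheta_nM+s/\sqrt N$. By (5)–(7), almost surely,
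$$\liminf m_N(\beta,\hat p)\ge\gamma-\tfrac12R_\vartheta(\zeta).$$

To obtain an integrable lower bound, take instead $t^0=\vartheta_nM$. Put $\Lambda=N\,\mathrm{KL}(\hat p\|t^0\beta)$, which is at most $\|\zeta_n\|_{\vartheta_n}^2$. By (7) and the Hellinger bound, $(\sqrt{t_k}-\sqrt{t_k^0})^2\le\Lambda/N$. Hence
$$t_k^0\le2(1+\Lambda)(t_k+1/N).$$
Also $t_k^0\ge c\min_j\vartheta_{n,j}$, $t_k+1/N\le2$ and $\Delta\ge0$. For either sign of $a$, it follows that $m_N(\beta,\hat p)\ge-C(1+U(\vartheta_n,\zeta_n))$. Fatou's lemma now yields (3).

*Step 4: proof of (4) for $\beta\notin\mathcal F$.* For every $\phi$, data processing and Pinsker's inequality give
$$\mathrm{KL}(\nu\|t\otimes\beta^n)\ge\mathrm{KL}(\hat p\|t\beta^n)\ge\tfrac12\|\hat p-t\beta^n\|_2^2. \tag{8}$$
Moreover, $g_N\le C\log N$ and $\Delta\le C$. Some true topic lies outside the convex hull of the rows of $\beta$, and $\vartheta$ has full support. The mean squared distance from $\hat p$ to the convex hull of the rows of $\beta^n$ therefore has a positive limit. Thus $\mathbb E\,m_N(\beta^n,\hat p)\le-cN+C\log N\to-\infty$.

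*Step 5: a pointwise upper bound for $\beta\in\mathcal F$.* For large $n$ the matrix $\beta^n$ has rank $K$. Put
$$P_n=I-(\beta^n)^+\beta^n,\qquad h_n=\sqrt N\beta^0P_n.$$
The projections $P_n$ converge to the projection $P$ onto the orthogonal complement of the row space of $\beta^0$. It suffices to prove (4) along subsequences on which either $h_n\to h$, or $\|h_n\|\to\infty$ and $h_n/\|h_n\|\to h\neq0$.

Fix a point of the auxiliary space at which $(\vartheta_n,\zeta_n)$ converges. Suppose that $\limsup m_N(\beta^n,\hat p)>-\infty$. Pass to a subsequence attaining this upper limit, and take optimal assignments $\phi$ in (2).

The bounds of Step 4 give $\mathrm{KL}(\nu\|t\otimes\beta^n)=O(\log N/N)$. By (8), $t\to\vartheta\beta^0\beta^+=\vartheta M$, and then $\nu\to(\vartheta M)\otimes\beta$. The terms $g_N(t_k)$ are consequently bounded, which improves the estimate to
$$N\,\mathrm{KL}(\nu\|t\otimes\beta^n)+H(\phi)=O(1).$$
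Thus (5) applies, and $y_n=\sqrt N(\hat p-t\beta^n)$ is bounded. Since $\beta^nP_n=0$,
$$y_nP_n=\vartheta_nh_n+\zeta_nP_n. \tag{9}$$

If $\|h_n\|\to\infty$, then (9) forces $\vartheta h=0$, an event of probability zero. In this case $m_N(\beta^n,\hat p)\to-\infty$ almost surely.

If $h_n\to h$, then $hP=h$. By (9), every limit point $y$ of $y_n$ differs from $\zeta+\vartheta h$ by an element of the row space. Hence $\|y\|_\vartheta^2\ge R_\vartheta(\zeta+\vartheta h)$. Combining (5), (6) and (8), almost surely,
$$\limsup m_N(\beta^n,\hat p)\le\gamma-\tfrac12R_\vartheta(\zeta+\vartheta h).$$
Given $\vartheta$, the vector $\zeta$ is centred, so $\mathbb ER_\vartheta(\zeta+\vartheta h)\ge\mathbb ER_\vartheta(\zeta)$.

In both cases, (4) follows from Fatou's lemma applied to $\min(m_N,T)$, provided that
$$\lim_{T\to\infty}\limsup_n\mathbb E\big(m_N(\beta^n,\hat p)-T\big)_+=0. \tag{10}$$

*Step 6: proof of (10).* If $a\ge0$, then $m_N\le C$ and there is nothing to prove. Let $a<0$. Put $\hat t=\hat p(\beta^n)^+$ and
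$$Y_k=\log_+\frac1{|\hat t_k|+1/N}\le\log N.$$
Since $t-\hat t=(t\beta^n-\hat p)(\beta^n)^+$, inequality (8) gives
$$m_N(\beta^n,\hat p)\le C+\sum_k\sup_{x\ge0}\Big\{-cN(x-\hat t_k)^2+|a|\log\frac1{x+1/N}\Big\}.$$
For $x\ge|\hat t_k|/2$, the expression in braces is at most $|a|(Y_k+\log2)$. For smaller $x$ it is at most $-cN\hat t_k^2/4+|a|\log N$. This is bounded above if $|\hat t_k|\ge N^{-1/3}$, and it is at most $3|a|(Y_k+\log2)$ otherwise. Therefore
$$m_N(\beta^n,\hat p)\le C\Big(1+\sum_kY_k\Big).$$

Let $b$ be the $k$th column of $(\beta^n)^+$, regarded as a fixed vector. It is bounded, and $\beta^0b$ converges to a column of $M$, which is nonzero. Hence $\{\theta:|\theta\beta^0b|\le u\}$ has Lebesgue measure at most $Cu$ in the simplex. The Dirichlet density lies in $L^q$ for some $q>1$, so by Hölder's inequality this set has probability at most $Cu^c$. Chebyshev's inequality gives $P_0(|\xi_1b|>N^{1/4})\le CN^{-1/2}$. Together these yield
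$$P_0(|\hat p_1b|\le u)\le C(u^c+N^{-c}).$$
Using (R3) and $Y_k\le\log N$, we conclude that
$$\mathbb E(Y_k-T)_+\le\int_T^{\max(T,\log N)}C(e^{-cy}+N^{-c})\,dy+o(1)\le Ce^{-cT}+o(1).$$
This proves (10) and the proposition. ∎

### A.3 The divergence between the variational posterior and the reference measure

**Lemma A.3.** *Let $ND\ge2$. For every $\beta^*\in\mathcal B$ there is a product law $Q_\beta$ such that, for all local factors $Q_d$,*
$$\mathcal L\Big(Q_\beta\otimes\bigotimes_dQ_d\Big)\ge\sum_d\mathcal L_d(Q_d,\beta^*)-C\log(ND),$$
*where $C$ depends only on $K$, $V$ and $\eta$.*

*Proof.* Let $\epsilon=1/(ND)$, and let $Q_\beta$ be the prior conditioned on the product set $A=\{\beta:\beta\ge(1-\epsilon)\beta^*\text{ entrywise}\}$. This set contains every matrix with rows $(1-\epsilon)\beta_k^*+\epsilon u_k$, where the $u_k$ are probability vectors with entries at least $1/(2V)$. These matrices have Lebesgue measure $c\,\epsilon^{K(V-1)}$, and the prior density on them is at least $c\,\epsilon^{KV(\eta-1)_+}$. Hence
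$$\mathrm{KL}(Q_\beta\|\Pi)=-\log\Pi(A)\le C\log(ND).$$
On $A$, replacing $\beta^*$ by $\beta$ lowers $\sum_d\mathcal L_d$ by at most $-ND\log(1-\epsilon)\le2$. ∎

For $\tau\in\{0,1\}$, the lemma gives $\sup_{\mathcal Q_\tau}\mathcal L\ge S^*-C\log(ND)$. On the other hand, every $Q\in\mathcal Q_\tau$ satisfies
$$\mathcal L(Q)\le E_{Q_\beta}\sum_d\ell_d(\beta)-\mathrm{KL}(Q_\beta\|\Pi)=\log Z-\mathrm{KL}(Q_\beta\|\Pi^*).$$
Since $\log Z\le S^*$ and $\log(ND)=o(D)$, we obtain
$$\log Z\ge S^*-o(D),\qquad\mathcal L(\tilde Q)\ge S^*-o(D),\qquad\mathrm{KL}(\tilde\Pi\|\Pi^*)=o(D). \tag{11}$$

### A.4 Proofs of Theorems 4.4–4.6

*Proof of Theorem 4.4.* Let $F=\{\beta:d(\beta,\mathcal M_\tau)\ge\varepsilon\}$. By Proposition A.2 and (11), $\Pi^*(F)\le e^{-\delta D/2}$ with probability tending to one. On this event, Lemma A.1 and (11) give $\tilde\Pi(F)=o(1)$.

The variational EM estimator attains $S^*$, so it lies outside $F$ with probability tending to one. For the mean $\bar\beta$ of $\tilde\Pi$, Jensen's inequality gives $\sum_d\ell_d(\bar\beta)\ge\mathcal L(\tilde Q)\ge S^*-o(D)$. The same conclusion follows. ∎

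*Proof of Theorem 4.5.* By Theorem 4.4, a method is inconsistent if $\beta^0\notin\mathcal M_\tau$. It is consistent if $\mathcal M_\tau$ consists of the relabellings of $\beta^0$. We first record three facts.

*(a) Moving one topic.* For $j\ne k$ and $0<s<1$, let $M^{jk}(s)$ be the identity matrix with row $j$ replaced by $(1-s)e_j+se_k$. It corresponds to replacing $\beta^0_j$ by $(\beta_j^0-s\beta_k^0)/(1-s)$. The resulting matrix $\beta(s)$ lies in $\mathcal F$ when $\beta_j^0\ge s\beta_k^0$ entrywise. With $\varrho=\theta_j/\theta_k$, direct substitution gives
$$\Phi(M^{jk}(s))=\varphi(s):=\log(1-s)+E\log(1+s\varrho),$$
$$J_\tau(\beta(s))-J_\tau(\beta^0)=a\,\varphi(s)-\frac{\tau s}{2(1-s)}\chi,\qquad\chi=E\sum_v\frac{\theta_j(\beta^0_{jv}-\beta^0_{kv})^2}{(\theta\beta^0)_v}. \tag{12}$$
As $s\to0$, monotone convergence gives $\varphi(s)/s\to E\varrho-1>0$. Here $E\varrho=\alpha_0/(\alpha_0-1)$ if $\alpha_0>1$, and $E\varrho=\infty$ otherwise. As $s\to1$, we have $\varphi(s)\to-\infty$. If the support of $\beta_j^0$ contains that of $\beta_k^0$, then $(\theta\beta^0)_v\ge\theta_j\beta^0_{jv}$ gives
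$$\chi\le\sum_{v:\beta^0_{jv}>0}\frac{(\beta^0_{jv}-\beta^0_{kv})^2}{\beta^0_{jv}}<\infty. \tag{13}$$

*(b) The functional $X$.* By Jensen's inequality,
$$\sum_j\theta_j(\beta^0_{jv})^2=\sum_j\theta_j\Big(\sum_kM_{jk}\beta_{kv}\Big)^2\le\sum_k(\theta M)_k\beta_{kv}^2.$$
Hence $X(\beta)\ge X(\beta^0)$ on $\mathcal F$. The rows of $\beta$ are distinct, so equality forces every row of $M$ to be a point mass. As $M$ is invertible, it is then a permutation matrix.

*(c) Matrices near a permutation.* Let $c_k$ be the column sums of $M$, and let $u^k$ be its $k$th column divided by $c_k$. Put
$$\mathrm{off}(M)=\sum_kc_k\big(1-\max_ju_j^k\big).$$
Select one maximal entry in each column. If $\mathrm{off}(M)\le1/2$, every row contains a selected entry, since the row sums to one. After permuting the columns, which leaves $\Phi$ unchanged, the selected entries form the diagonal. Then
$$M=(1-2\,\mathrm{off}(M))\,I+\sum_{j\ne k}2M_{jk}\,M^{jk}(1/2).$$
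The function $\Phi$ is concave in $M$, so $\Phi(M)\ge2\,\mathrm{off}(M)\,\varphi(1/2)$.

To bound $\varphi(1/2)$, note that $\varrho$ and $1/\varrho$ have the same law, that $E\log(1+\varrho)=\kappa$, and that
$$(1+s\varrho)(1+s/\varrho)\ge s(1+\varrho)(1+1/\varrho).$$
Thus $\varphi(1/2)\ge\kappa-\frac32\log2$. The duplication formula gives $\kappa=\log2+\frac12[\psi(\alpha_0+\frac12)-\psi(\alpha_0)]$. This decreases in $\alpha_0$ and equals $2\log2$ at $\alpha_0=1/2$. Therefore
$$\alpha_0\le\tfrac12\ \text{ and }\ \mathrm{off}(M)\le\tfrac12\quad\Longrightarrow\quad\Phi(M)\ge\mathrm{off}(M)\log2. \tag{14}$$
Moreover, $\mathrm{off}(M)=0$ only for permutation matrices.

*Part 1.* Let the support of $\beta_j^0$ contain that of $\beta_k^0$. Then $\beta(s)\in\mathcal F$ for small $s$. By (12), it suffices to show that $a(E\varrho-1)>\tau\chi/2$. This is clear if $\tau=0$, and it follows from (13) if $\alpha_0\le1$.

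If $\alpha=\alpha_0>1$, then $a(E\varrho-1)=(1+E\varrho)/2$. For $x,y\ge0$,
$$(x-y)^2\le(\theta_jx+\theta_ky)(x/\theta_j+y/\theta_k),$$
with strict inequality when $xy>0$. Apply this with $x=\beta^0_{jv}$ and $y=\beta^0_{kv}$, and sum over $v$. The two supports intersect, so $\chi<1+E\varrho$, as required.

*Part 2.* Here $a<0$. By (b), it suffices to show that $\Phi(M)>0$ on $\mathcal F$ unless $M$ is a permutation matrix.

Suppose first that $\beta^0$ has $\delta$-anchors with $\delta<1/2$. Since $\beta^0=M\beta$, each normalised column of $\beta^0$ is a convex combination of $u^1,\dots,u^K$. For each $j$, some $u^k$ therefore has $u^k_j\ge1-\delta$, and different $j$ require different $k$. It follows that
$$\mathrm{off}(M)\le\delta\sum_kc_k=K\delta. \tag{15}$$
For $\delta=1/(2K)$, the claim now follows from (14).

Under the second condition, (14) leaves only the case $\mathrm{off}(M)>1/2$. Write
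$$\Phi(M)=\sum_k\log c_k+\sum_k\Xi(u^k),\qquad\Xi(u)=E\log(\theta u)-E\log\theta_1.$$
The function $\Xi$ is concave. At a vector uniform on $i$ coordinates it equals $\psi(i\alpha_0)-\log i-\psi(\alpha_0)$. This value is zero for $i=1$ and at least $\kappa-\log2$ for $i\ge2$, because $\psi(x)-\log x$ is increasing.

Every probability vector $u$ is a mixture of such uniform vectors, with weight at most $\max_ju_j$ on $i=1$. Hence $\Xi(u)\ge(\kappa-\log2)(1-\max_ju_j)$. Hadamard's inequality gives $\prod_kc_k\ge|\det M|$ and $\det(\beta\beta^\top)\le1$, and the latter implies $(\det M)^2\ge\det(\beta^0\beta^{0\top})$. Using $c_k\le K$, we obtain
$$\Phi(M)\ge\tfrac12\log\det(\beta^0\beta^{0\top})+\frac{\kappa-\log2}{2K}>0 .$$

*Part 3.* Choose $s$ with $a\varphi(s)>0$, taking $s$ small if $a>0$ and close to one if $a<0$. If $s(1+\varepsilon)\le1$, then $\beta(s)\in\mathcal F$, and (13) gives $\chi\le\varepsilon^2$. The difference in (12) is therefore positive for small $\varepsilon$.

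*Part 4.* Here $J_1=-X/2$, and the claim is (b).

*Part 5.* By (15) with $\delta=0$, the set $\mathcal F$ consists of the relabellings of $\beta^0$. ∎

*Proof of Theorem 4.6.* Let $T(\beta)$ be the array giving the joint law of three words of a document. We first show that
$$d(\beta,\beta^0)\le C_1\|T(\beta)-T(\beta^0)\|_\infty\qquad\text{for all }\beta\in\mathcal B, \tag{16}$$
following the moment argument of Anandkumar et al. (2015). The Dirichlet moments are
$$E\theta_i\theta_j\theta_k=\frac{\alpha^3+\alpha^2(\delta_{ij}+\delta_{ik}+\delta_{jk})+2\alpha\,\delta_{ij}\delta_{ik}}{K\alpha(K\alpha+1)(K\alpha+2)}.$$
Taking marginals in turn shows that the tensors $S_m(\beta)=\sum_k\beta_k^{\otimes m}$, for $m=1,2,3$, are polynomial functions of $T(\beta)$.

Let $b_j$ be the columns of $(\beta^0)^+$. If $S_2(\beta)=S_2(\beta^0)$, then $\beta=O\beta^0$ with $O$ orthogonal. If also $S_3(\beta)=S_3(\beta^0)$, contraction with $b_j^{\otimes3}$ gives $\sum_kO_{kj}^3=1$ for each $j$. Hence $O$ is a permutation matrix.

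The derivative of $S_3$ at $\beta^0$ is injective. Indeed, if it vanishes in a direction $h$, contracting twice with $b_j$ gives $h_j+2(h_jb_j)\beta_j^0=0$. Multiplying by $b_j$ gives $h_jb_j=0$, and so $h_j=0$. Compactness now yields (16).

Let $p_\beta(W)$ be the likelihood and $p(W)$ the marginal likelihood. Apply Lemma A.3 with $\beta^*=\beta^0$ and with $Q_d$ the exact conditional laws under $\beta^0$. This gives
$$\log p(W)\ge\sup_{\mathcal Q_2}\mathcal L\ge\log p_{\beta^0}(W)-C\log(ND). \tag{17}$$
By Markov's inequality, $p(W)\le ND\,p_{\beta^0}(W)$ with probability tending to one. On that event,
$$\mathrm{KL}(\tilde Q\|\Pi(\cdot\mid W))=\log p(W)-\mathcal L(\tilde Q)\le C\log(ND).$$

Let $F$ be the set in the theorem, and put $u=C_1^{-1}\rho_D\sqrt{\log(ND)/D}$. Let $A$ be the event that the empirical law of the first three words of the documents is within $u/2$ of $T(\beta^0)$ in every entry. Hoeffding's inequality and (16) give $P_0(A)\to1$, and $P_\beta(A)\le2e^{-Du^2/2}$ for $\beta\in F$. By (17) and Fubini's theorem,
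$$E_0\big[\Pi(F\mid W)1_A\big]\le2(ND)^Ce^{-Du^2/2}.$$
Thus $\Pi(F\mid W)\le e^{-Du^2/4}$ with probability tending to one, which proves the claim for the exact posterior. Lemma A.1 then gives $\tilde\Pi(F)\le C/\rho_D^2$ with probability tending to one. ∎
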